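\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\ee{\mathrm e}
\newcommand\di{\,\mathrm d}
\newcommand\ind{\mathbf 1}
\newcommand\RR{\mathcal R}
\newcommand\sigmaess{\sigma_{\rm ess}}
\newcommand\norm[1]{\|#1\|}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator\spt{spt}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\tr{tr}
\renewcommand\phi\varphi
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\begin{document}
\title{$L_1$-Estimates for Eigenfunctions and Heat Content\\ on Manifolds: the Exact Role of Volume Growth}
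\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian manifold with Ricci curvature bounded below and exponential rate of volume growth $h\ge0$. For the Dirichlet Laplacian of any open $\Omega\subseteq M$ and any $\kappa>h/2$ we bound the $L_1$-norm of a normalized eigenfunction with eigenvalue $\la$ in terms of the number of eigenvalues up to $\la+\kappa^2$. A similar bound holds in gaps of the essential spectrum. We also bound the heat content by $\RR(t)$ times the heat trace at the same time $t$, with $\RR(t)$ independent of $\Omega$. On \emph{every} non-collapsed $M$ the first estimate fails for all $\kappa<h/2$, and $\RR(t)$ grows at least at the exponential rate $h^2/12$. This is the exact rate on hyperbolic space, on homogeneous manifolds, and whenever $M$ has property~A. Thus the Euclidean theory carries over precisely when the volume grows sub-exponentially.
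\end{abstract}

\section*{Introduction}

This paper concerns two ways of controlling $L_1$-quantities of a Dirichlet Laplacian $H_\Omega$ by its spectrum. One is a bound for the $L_1$-norm of an eigenfunction $\Phi$ in terms of $N_t(H_\Omega):=\tr\ind_{[0,t]}(H_\Omega)$. The other is a bound for the heat content $Q_\Omega$ in terms of the heat trace $Z_\Omega$, where
\[
 Q_\Omega(t):=\int_\Omega\int_\Omega p_\Omega(x,y;t)\di y\di x,\qquad Z_\Omega(t):=\tr\ee^{-tH_\Omega},
\]
and $p_\Omega$ is the Dirichlet heat kernel. For open subsets of $\R^d$ such bounds were found by van den Berg, Hempel and Voigt \cite{BHV}. Vogt \cite{Vo} improved them to
\[
 \norm\Phi_1^2\le c_d(t-\la)^{-d/2}\Bigl(\log\frac{3t}{t-\la}\Bigr)^{d}N_t(H_\Omega)\norm\Phi_2^2
 \qquad(\la<t<\inf\sigmaess(H_\Omega)),
\]
where $\la$ is the eigenvalue of $\Phi$, and to $Q_\Omega(t)\le c_{\eps,d}\la_1^{-d/2}Z_\Omega(t/(2+\eps))^2$. The authors of \cite{BHV} single out the extension to manifolds of sub-exponential growth as an important problem. They also raise the cases of hyperbolic manifolds and of eigenvalues in gaps of the essential spectrum. We treat all three, and we determine how much is lost under exponential growth.

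Let $M$ be a connected, complete, non-compact Riemannian manifold without boundary, of dimension $d\ge2$, with $\mathrm{Ric}\ge-K$ for some $K\ge0$. We write $|A|$ for the volume of $A\subseteq M$ and put
\[
 v(x):=|B(x,1)|,\qquad h:=\limsup_{R\to\infty}\frac1R\log\sup_{x\in M}\frac{|B(x,R)|}{v(x)} .
\]
Then $h=0$ is Sturm's condition of uniformly sub-exponential growth \cite{St}, and $h=d-1$ for hyperbolic space $\mathbb H^d$. We call $M$ \emph{non-collapsed} if $\inf v>0$. Open sets $\Omega\subseteq M$ are non-empty and otherwise arbitrary.

\begin{theorem}\label{thmA}
\textup{(a)} Let $\kappa>h/2$ and $\Lambda>0$. There is $C=C(M,\kappa,\Lambda)$ such that
\begin{equation}\label{main}
 \norm\Phi_1^2\le C\,N_{\la+\kappa^2}(H_\Omega)\,\norm\Phi_2^2
\end{equation}
for all open $\Omega\subseteq M$ and all eigenfunctions $\Phi$ of $H_\Omega$ with eigenvalue $\la\le\Lambda$.

\textup{(b)} Let $M$ be non-collapsed and $0<\kappa<h/2$. Then there is $\Lambda>0$ for which \eqref{main} holds with no constant $C$. It fails already for ground states of bounded connected sets with $N_{\la+\kappa^2}(H_\Omega)=1$.
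\end{theorem}

Theorem~\ref{thmW} below extends (a) to spectral gaps. Theorem~\ref{thmI} gives the exact threshold for the mere integrability of eigenfunctions.

For the second comparison, let $\RR(t)$ be the least constant such that
\[
 Q_\Omega(t)\le\RR(t)\,Z_\Omega(t)\qquad\text{for all open }\Omega\subseteq M .
\]
Let $\mu$ be the infimum of $\norm{\sum_i|\nabla\chi_i|^2}_\infty$ over all locally finite families of real Lipschitz functions $\chi_i$ with $\sum_i\chi_i^2=1$ and $\sup_i\operatorname{diam}\spt\chi_i<\infty$. We shall see that always $\mu\le h^2/4$, and that $\mu=0$ if $M$ has Yu's property~A. This property holds for $\mathbb H^d$, for all homogeneous manifolds, and for normal coverings of closed manifolds with amenable, hyperbolic or linear deck group.

\begin{theorem}\label{thmB}
\textup{(a)} For every $\eps>0$ there is $C=C(M,\eps)$ such that
\[
 \RR(t)\le C\exp\bigl((h^2/12+\mu+\eps)\,t\bigr)\qquad(t>0).
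\]

\textup{(b)} If $M$ is non-collapsed, then $\liminf_{t\to\infty}t^{-1}\log\RR(t)\ge h^2/12$.

\noindent In particular, on every non-collapsed $M$ with property~A,
\[
 \lim_{t\to\infty}\frac1t\log\,\sup_{\Omega}\frac{Q_\Omega(t)}{Z_\Omega(t)}=\frac{h^2}{12},
\]
the supremum being taken over the open sets with $Z_\Omega(t)<\infty$.
\end{theorem}

Since $h=0$ implies $\mu=0$, the two theorems combine as follows.

\begin{corollary}
For non-collapsed $M$ the following are equivalent.

\textup{(i)} The volume of $M$ grows uniformly sub-exponentially.

\textup{(ii)} For all $\kappa,\Lambda>0$ the estimate \eqref{main} holds with a constant independent of $\Omega$.

\textup{(iii)} For all $\eps>0$ there is $C$ with $Q_\Omega(t)\le C\ee^{\eps t}Z_\Omega(t)$ for all $\Omega$ and $t>0$.
\end{corollary}

The number $h^2/4$ is familiar from one-sided bounds: Brooks' bound on the essential spectrum \cite{Br}, and the parabolic regions containing the $L_p$-spectrum \cite{DST,Ta,CL}. Those bounds are attained on $\mathbb H^d$, but they need not be attained on a given manifold. For instance, an amenable covering of a closed manifold has $\inf\sigma(H_M)=0$ even if $h>0$. The point of the parts (b) is that for Dirichlet problems the loss predicted by volume growth does occur on each non-collapsed manifold. Three matters are left open: the endpoint $\kappa=h/2$, the optimality of our condition in gaps when $h>0$, and the exact growth rate of $\RR$ when $\mu>0$.

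The proofs rest on three ideas.

(1) We write $\Phi=T\Phi$, where $T$ is a function of $H_\Omega$ that enlarges supports by at most $R$ and has norm $O(\ee^{-\kappa R})$ up to a term of finite rank. Passing from $L_2$ to $L_1$ costs a factor of about $\ee^{hR/2}$. Finite propagation speed is used here as in \cite{CGT,Ta}.

(2) The ground state energies of $\Omega$ in balls of fixed size are controlled by the spectrum of $H_\Omega$, as was observed in \cite{BHV}. From them we build a Lipschitz function $\Theta\le tH_\Omega$. A Davies--Gaffney estimate with the time-dependent weight $\ee^{-(1/2-s/t)\Theta}$ then produces the constant $1/12$.

(3) For the lower bounds we prescribe the ground state. We spread mass with an exponential profile along all minimizing geodesics issuing from one point, and we smooth it by the heat flow. The square root of the result is the ground state of a Schr\"odinger operator. Its spectral gap comes from a one-dimensional inequality along the geodesics, and the Li--Yau inequality bounds its potential from below. The potential is then replaced by small holes.

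Section~\ref{sec1} contains the general results on eigenfunctions and the standard facts that we use. The upper bounds for eigenfunctions are proved in Section~\ref{sec2}. Section~\ref{sec3} carries out the construction in (3), and Section~\ref{sec4} transfers it to Dirichlet Laplacians. Theorem~\ref{thmB} is proved in Section~\ref{sec5}.

\medskip
{\bf Convention.} The letters $C,c$ stand for positive constants, not necessarily the same at each occurrence. They never depend on $\Omega$ or on the choice of a base point in $M$.

\section{Estimates for the $L_1$-norm of eigenfunctions}\label{sec1}

For $D\subseteq M$ open and $W$ locally bounded and bounded below, $H_D+W$ is the operator associated with the closure of the form $\int(|\nabla u|^2+W|u|^2)$ on $C_c^\infty(D)$. Functions, resolvents and semigroups on $D$ are extended by zero to $M$.

\begin{definition}
For $-\beta\le\alpha<\beta$ let $N_{\alpha,\beta}(H_\Omega):=\tr\ind_{(\alpha,\beta)}(H_\Omega^{1/2})$. For $\kappa>0$ we say that $\la\ge0$ is \emph{$\kappa$-deep} in $(\alpha,\beta)$ if
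\[
 (\sqrt\la-\alpha)(\beta-\sqrt\la)\ge\kappa^2 .
\]
\end{definition}

\begin{theorem}\label{thmW}
Let $\kappa>h/2$ and $b>0$. There is $C=C(M,\kappa,b)$ with the following property. If $-\beta\le\alpha<\beta\le\alpha+b$, and if $\Phi$ is an eigenfunction of $H_\Omega$ whose eigenvalue is $\kappa$-deep in $(\alpha,\beta)$, then
\[
 \norm\Phi_1^2\le C\,N_{\alpha,\beta}(H_\Omega)\,\norm\Phi_2^2 .
\]
\end{theorem}

The choice $\beta=-\alpha=(\la+\kappa^2)^{1/2}$ gives Theorem~\ref{thmA}(a). The choice $\alpha=\sqrt\la-\kappa$, $\beta=\sqrt\la+\kappa$ gives a bound that is uniform in $\la$ and ignores all distant spectrum.

\begin{corollary}\label{corW}
Let $\kappa>h/2$. Every eigenfunction $\Phi$ of $H_\Omega$, with eigenvalue $\la$, satisfies
\[
 \norm\Phi_1^2\le C(M,\kappa)\,N_{\sqrt\la-\kappa,\sqrt\la+\kappa}(H_\Omega)\,\norm\Phi_2^2 .
\]
\end{corollary}

If no uniformity in $\Omega$ is required, the relevant rate is
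\[
 h_0:=\limsup_{R\to\infty}R^{-1}\log|B(o,R)|\in[0,h],
\]
which does not depend on the point $o$.

\begin{theorem}\label{thmI}
\textup{(a)} Let $\kappa>h_0/2$ and $N_{\alpha,\beta}(H_\Omega)<\infty$. Then every eigenfunction whose eigenvalue is $\kappa$-deep in $(\alpha,\beta)$ belongs to $L_1(\Omega)$. This applies to all eigenvalues $\la<\inf\sigmaess(H_\Omega)-h_0^2/4$ and, if $h_0=0$, to all discrete eigenvalues.

\textup{(b)} Let $0<\kappa<h_0/2$. There is a connected open $\Omega\subseteq M$ such that $\la_1:=\inf\sigma(H_\Omega)$ is an eigenvalue, $N_{\la_1+\kappa^2}(H_\Omega)=1$, and the ground state does not belong to $L_1(\Omega)$.
\end{theorem}

\begin{remarks}
(a) In $\R^d$, eigenfunctions for discrete eigenvalues are always integrable \cite[Theorem~4.1]{BHV}. By Theorem~\ref{thmI}, this is true for all open subsets of $M$ if and only if $h_0=0$. In $\mathbb H^d$, integrability is guaranteed more than $(d-1)^2/4$ below the essential spectrum, and no smaller distance suffices.

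(b) The first power of the counting function cannot be lowered, as unions of congruent balls in $\R^d$ show \cite[Example~1.8(3)]{BHV}.

(c) If $K=0$, the constants in the proofs of the upper bounds depend on $M$ only through $d$. Rescaling the metric gives $\norm\Phi_1^2\le C_d\la^{-d/2}N_{2\la}(H_\Omega)\norm\Phi_2^2$ for $\la>0$, and $\RR(t)\le C_dt^{d/2}$.
\end{remarks}

We now list the known results used below. Let $P_t:=\ee^{-tH_M}$, with kernel $p_t(x,y)$. For a measure $\nu$ we write $P_t\nu:=\int p_t(\cdot,y)\di\nu(y)$.

\medskip
(F1) By Bishop--Gromov comparison, $v$ is bounded, $h<\infty$, and $|B(x,R+1)|\le C|B(x,R)|$ for $R\ge1$. The number of points with mutual distances $\ge2$ in a ball is bounded in terms of its radius. For $a>h$ we have $\int\ee^{-a\dist(x,y)}\di y\le C_av(x)$, by the definition of $h$.

(F2) $P_t1=1$. For each $\tau>0$ there is $C$ such that (\cite{LY}, \cite[Chapter~5]{Da})
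\[
 p_\tau(x,y)\le Cv(x)^{-1}\ee^{-\dist(x,y)^2/C},\qquad \int_{B(x,1)}p_\tau(x,y)\di y\ge1/C .
\]

(F3) For each $\tau>0$ there is $\Lambda_\tau>0$, depending only on $d,K,\tau$, such that $\rho=P_\tau\nu$ satisfies $|\nabla\rho|^2/\rho^2-2\Delta\rho/\rho\le4\Lambda_\tau$ for every probability measure $\nu$. This is the Li--Yau inequality \cite{LY} with parameter $2$.

(F4) If $g$ is Lipschitz and constant outside a compact set, then \cite{BGL}
\[
 |\nabla P_\tau g|\le\ee^{K\tau}P_\tau|\nabla g|,\qquad P_\tau(g^2)-(P_\tau g)^2\le2\tau\ee^{2K\tau}P_\tau|\nabla g|^2 .
\]

(F5) The operator $\cos(sH_\Omega^{1/2})$ enlarges supports by at most $|s|$. This is equivalent to the Davies--Gaffney estimate \cite{Sik}, which $\ee^{-tH_\Omega}$ inherits from $P_t$ by domination.

\medskip
Finally, we fix a maximal family $(x_j)$ in $M$ with mutual distances $\ge2$, and a Borel partition of $M$ into cells $X_j$ with $B(x_j,1)\subseteq X_j\subseteq B(x_j,2)$. We put $v_j:=|X_j|$, $\ind_j:=\ind_{X_j}$, and
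\[
 \tn u:=\sum_jv_j^{1/2}\norm{\ind_ju}_2\ \ge\ \norm u_1 .
\]

\section{Proof of Theorems \ref{thmW} and \ref{thmI}(a)}\label{sec2}

In this section $\Phi$ is an eigenfunction of $H:=H_\Omega$ whose eigenvalue $\la$ is $\kappa$-deep in $(\alpha,\beta)$, and $\beta-\alpha\le b$. We may assume that the projection $\Pi:=\ind_{(\alpha,\beta)}(H^{1/2})$ has finite rank $N$.

\begin{lemma}\label{lemT}
For every $R\ge2/\kappa$ there is a bounded operator $T$ that enlarges supports by at most $R$ and satisfies $T\Phi=\Phi$ and
\begin{equation}\label{Tbound}
 \norm{Tu}_2\le8\ee^{-\kappa R}\norm u_2+8\ee^{bR/2}\norm{\Pi u}_2\qquad(u\in L_2(\Omega)).
\end{equation}
\end{lemma}

\begin{proof}
The function $g(\zeta):=\cos\bigl(R\sqrt{(\zeta-\alpha)(\zeta-\beta)}\bigr)$ is entire, of exponential type $R$. We have $|g|\le1$ on $\R\setminus(\alpha,\beta)$, $1\le g\le\ee^{bR/2}$ on $(\alpha,\beta)$, and $g(\sqrt\la)\ge\cosh\kappa R$. Put
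\[
 F(\zeta):=\frac{g(\zeta)+g(-\zeta)}{g(\sqrt\la)+g(-\sqrt\la)},\qquad T:=F(H^{1/2}).
\]
The denominator is at least $\cosh\kappa R-1\ge\ee^{\kappa R}/4$. If $\zeta\ge0$ lies outside $(\alpha,\beta)$, then so does $-\zeta$, since $\alpha\ge-\beta$; hence $|F(\zeta)|\le8\ee^{-\kappa R}$. On all of $\R$ we have $|F|\le8\ee^{bR/2}$. This gives \eqref{Tbound}, and $T\Phi=\Phi$ is clear.

By the Paley--Wiener theorem, the even function $F_\eps(\zeta):=F(\zeta)(\sin\eps\zeta)^2/(\eps\zeta)^2$ has a continuous Fourier transform supported in $[-R-2\eps,R+2\eps]$. By (F5), $F_\eps(H^{1/2})$ enlarges supports by at most $R+2\eps$. These operators converge strongly to $T$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}(a)]
Let $r:=\dist(\cdot,o)$ and $\omega(s):=\norm{\ind_{\{r>s\}}\Phi}_2$. As $\Pi$ has finite rank, $\norm{\Pi\ind_{\{r>s\}}}\to0$ as $s\to\infty$. Lemma~\ref{lemT} therefore gives
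\[
 \omega(s+R)\le\norm{T\ind_{\{r>s\}}\Phi}_2\le9\ee^{-\kappa R}\omega(s)
\]
for large $s$. Since $R$ may be taken arbitrarily large, $\limsup_{s\to\infty}s^{-1}\log\omega(s)\le-\kappa$. Grouping the cells according to the integer part of $r(x_j)$ and using the Schwarz inequality, we find
\begin{equation}\label{finite}
 \tn\Phi\le\sum_{n\ge0}|B(o,n+3)|^{1/2}\omega(n-2)<\infty ,
\end{equation}
because $\kappa>h_0/2$. The two special cases follow with $\beta=-\alpha=(\la+\kappa^2)^{1/2}$ and with $\alpha,\beta=\sqrt\la\mp\kappa$, respectively, for $\kappa$ slightly larger than $h_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
Let $\Gamma(R):=\sup_x|B(x,R+6)|/v(x)$. Since $\kappa>h/2$, we can fix $R\ge2/\kappa$ with $16\ee^{-\kappa R}\Gamma(R)^{1/2}\le1$. Every cell that meets $\spt(T\ind_j\Phi)$ lies in $B(x_j,R+6)$. The Schwarz inequality thus gives
\[
 \tn{T\ind_j\Phi}\le\Gamma(R)^{1/2}v_j^{1/2}\norm{T\ind_j\Phi}_2 .
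\]
We sum over $j$, using $\Phi=\sum_jT\ind_j\Phi$, \eqref{Tbound} and $\sup_jv_j<\infty$:
\[
 \tn\Phi\le\tfrac12\tn\Phi+C\sum_j\norm{\Pi\ind_j}\,\norm{\ind_j\Phi}_2 .
\]
Now $\sum_j\norm{\Pi\ind_j}^2\le\sum_j\tr(\ind_j\Pi\ind_j)=N$, so the last sum is at most $N^{1/2}\norm\Phi_2$. By \eqref{finite}, the term $\frac12\tn\Phi$ is finite and can be absorbed.
\end{proof}

\section{Ground states that decay slowly}\label{sec3}

The data of our construction are a time $\tau>0$, a point $o\in M$, a probability density $q$ on $M$, and a continuous non-decreasing function $k\colon[0,\infty)\to(0,\infty)$. We put $r:=\dist(\cdot,o)$ and $\psi(s):=\int_0^sk$.

For $y$ outside the cut locus of $o$, which is a null set, let $\gamma_y$ be the minimizing unit speed geodesic from $o$ to $y$. Define probability measures
\[
 \nu_y:=\ee^{-2\psi(r(y))}\delta_y+\int_0^{r(y)}2k(s)\ee^{-2\psi(s)}\delta_{\gamma_y(s)}\di s,\qquad
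 \nu:=\tfrac12\delta_o+\tfrac12\int\nu_y\,q(y)\di y ,
\]
and let
\[
 \rho:=P_\tau\nu,\qquad\rho_0:=p_\tau(\cdot,o),\qquad\phi:=\sqrt\rho,\qquad U:=\Delta\phi/\phi .
\]
The proof of part (c) below is a continuous relative of the method of canonical paths for Markov chains \cite{DS}.

\begin{proposition}\label{propG}
\textup{(a)} $U$ is smooth, $U\ge-\Lambda_\tau$, $\norm\phi_2=1$, $(H_M+U)\phi=0$, and
\begin{equation}\label{gsr}
 \int\bigl(|\nabla(f\phi)|^2+U(f\phi)^2\bigr)=\int|\nabla f|^2\rho\qquad(f\in C_c^\infty(M;\R)).
\end{equation}

\textup{(b)} $2\rho\ge\rho_0+P_\tau(q\ee^{-2\psi(r)})$ and $\norm\phi_1\ge2^{-1/2}\int\sqrt q\,\ee^{-\psi(r)}$.

\textup{(c)} If $g$ is real, Lipschitz and constant outside a compact set, then
\[
 \int g\rho\le\int g\rho_0+\frac{\ee^{K\tau}}2\int|\nabla g|\,P_\tau\bigl(k(r)^{-1}\nu\bigr).
\]

\textup{(d)} If $k$ is constant, then $H_M+U\ge\gamma\,(1-\langle\cdot,\phi\rangle\phi)$ in the sense of forms, where $\gamma:=\ee^{-2K\tau}(k^{-2}+8\tau)^{-1}$.
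\end{proposition}

\begin{proof}
(a) The function $\rho$ is a smooth positive probability density, and $4U=2\Delta\rho/\rho-|\nabla\rho|^2/\rho^2\ge-4\Lambda_\tau$ by (F3). Integration by parts gives \eqref{gsr}, so $H_M+U\ge0$. As $M$ is complete, there are $f_n\in C_c^\infty(M)$ with $0\le f_n\le1$, $f_n\to1$ and $\norm{\nabla f_n}_\infty\to0$. By \eqref{gsr}, $f_n\phi\to\phi$ in the form norm, and $\phi$ has energy zero.

(b) The first inequality follows from $2\nu\ge\delta_o+q\ee^{-2\psi(r)}\di y$. For the second, use $(P_\tau m)^{1/2}\ge P_\tau(m^{1/2})$ with $m=q\ee^{-2\psi(r)}$, and integrate.

(c) For bounded $G\in C^1(M)$, integration by parts along $\gamma_y$ yields
\[
 \int G\di\nu_y=G(o)+\int_0^{r(y)}(G\circ\gamma_y)'(s)\,\ee^{-2\psi(s)}\di s\le G(o)+\int\frac{|\nabla G|}{2k(r)}\di\nu_y ,
\]
because $r(\gamma_y(s))=s$. The resulting inequality persists with $\nu$ in place of $\nu_y$. We apply it to $G=P_\tau g$, and use (F4) and the symmetry of $p_\tau$.

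(d) Let $f\in C_c^\infty(M;\R)$, $f_0:=P_\tau f(o)$, $g:=(f-f_0)^2$ and $I:=\int|\nabla f|^2\rho$. By (c),
\[
 \int g\rho\le\int g\rho_0+\frac{\ee^{K\tau}}k\int|f-f_0|\,|\nabla f|\,\rho\le\int g\rho_0+\frac12\int g\rho+\frac{\ee^{2K\tau}}{2k^2}I .
\]
From (F4) and $\rho_0\le2\rho$ we get $\int g\rho_0\le4\tau\ee^{2K\tau}I$. Hence
\[
 \int f^2\rho-\Bigl(\int f\rho\Bigr)^2\le\int g\rho\le I/\gamma .
\]
In view of \eqref{gsr}, this is the assertion.
\end{proof}

\section{From potentials to Dirichlet conditions}\label{sec4}

That many small holes can imitate a non-negative potential is a classical fact of homogenization theory. See \cite{CM,DM}, as well as \cite{CF} for manifolds and \cite{KP} for convergence in norm. We prove the version that we need, by the energy method of \cite{CM}.

\begin{lemma}\label{lemH}
Let $D\subseteq M$ be open and let $W\ge0$ be locally bounded. Let $V\ge0$ be bounded, with compact support contained in an open set $O$. Then there are compact sets $F_n\subseteq O$ such that
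\[
 (H_{D\setminus F_n}+W+1)^{-1}\to(H_D+W+V+1)^{-1}
\]
in the operator norm of $L_2(M)$.
\end{lemma}

\begin{proof}
(1) Let $G(x,y)$ be the kernel of $G:=(H_M+1)^{-1}$. It is continuous off the diagonal and $\int G(x,y)\di x=1$, so $y\mapsto G(\cdot,y)$ is continuous into $L_1(M)$. Split $\spt V$ into finitely many pieces of diameter less than $1/n$, and move the mass of $V$ in each piece to one of its points. This gives finite sums $m_n$ of point masses such that $g_n:=GV-Gm_n\to0$ in $L_1(M)$. By elliptic regularity, $g_n\to0$ in $C^1$ on compact subsets of $M\setminus\spt V$.

Choose $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $\spt V$, and put
\[
 w_n:=(1+\chi g_n)_+,\qquad F_n:=\{w_n=0\}\subseteq\spt\chi .
\]
As $d\ge2$, $g_n$ tends to $-\infty$ at the atoms of $m_n$, so these lie in the interior of $F_n$. Hence $w_n$ is Lipschitz. Moreover $0\le w_n\le1+\norm V_\infty$, and so $\norm{w_n-1}_2\to0$. On $M\setminus F_n$ we have
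\begin{equation}\label{wn}
 -\Delta w_n=V_n:=V+1-w_n-2\nabla\chi\cdot\nabla g_n-g_n\Delta\chi ,
\end{equation}
and $V_n\to V$ in $L_2(M)$. Test \eqref{wn} with $\tilde\chi w_n$, where $\tilde\chi\in C_c^\infty(M)$ equals $1$ on $\spt\chi$. This shows that $\norm{\nabla w_n}_2$ is bounded, whence $\nabla w_n\to0$ weakly in $L_2$.

(2) Call the resolvents in the statement $R_n$ and $R_\infty$. It suffices to show that $\norm{(R_n-R_\infty)f_n}_2\to0$ along a subsequence whenever $f_n\to f$ weakly in $L_2(M;\R)$. The functions $u_n:=R_nf_n$ are bounded in the form domain of $H_D+W$. We may therefore assume that they converge to some $u$, weakly in this space and strongly in $L_{2,\rm loc}(M)$.

For $\xi\in C_c^\infty(D)$, the function $w_n\xi$ is a test function for the equation of $u_n$, and $\xi u_n$ is one for \eqref{wn}. Thus
\[
 \int f_nw_n\xi=\int\bigl(w_n\nabla u_n\cdot\nabla\xi+V_nu_n\xi-u_n\nabla\xi\cdot\nabla w_n+(W+1)u_nw_n\xi\bigr).
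\]
Letting $n\to\infty$ we obtain $u=R_\infty f$. Since also $R_\infty f_n\to u$ weakly in the form domain, $e_n:=u_n-R_\infty f_n\to0$ in $L_{2,\rm loc}(M)$.

Let $\eta$ be a smooth real function that vanishes near $\spt\chi$ and equals $1$ outside a compact set. We test the equations of both $u_n$ and $R_\infty f_n$ with $\eta^2e_n$ and subtract. This gives $\norm{\eta e_n}_2^2\le\int|\nabla\eta|^2e_n^2\to0$, and therefore $\norm{e_n}_2\to0$.
\end{proof}

We also need balls of nearly extremal volume for every radius.

\begin{lemma}\label{lemV}
If $M$ is non-collapsed, then for each $R\ge1$ there is $o\in M$ with $|B(o,R)|\ge c\,\ee^{hR}$, where $c$ does not depend on $R$.
\end{lemma}

\begin{proof}
Let $\mathcal V(R):=\sup_x|B(x,R)|$ and $R,S\ge1$. For $y\in B(x,R+S)$, the set $B(x,R+1)\cap B(y,S+1)$ contains a ball of radius $1$. Integrating over $y$ gives
\[
 \mathcal V(R+S)\inf v\le\mathcal V(R+1)\mathcal V(S+1).
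\]
By (F1), $C\mathcal V$ is submultiplicative on $[1,\infty)$ for some $C$. Hence $h\le R^{-1}\log(C\mathcal V(R))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(b)]
Choose a constant $k\in(\kappa,h/2)$, and then $\tau$ so small that $\gamma>\kappa^2$ in Proposition~\ref{propG}(d). For $R\ge1$ take $o$ from Lemma~\ref{lemV}, and let $q$ be the uniform density on $B(o,R)$. Proposition~\ref{propG}(b) gives $\norm\phi_1\ge c\,\ee^{(h/2-k)R}$.

Let $D:=B(o,S)$. The second eigenvalue of $H_D+U$ is at least $\gamma$. As $S\to\infty$, the first eigenvalue tends to $0$, and by Proposition~\ref{propG}(d) the normalized positive ground state tends to $\phi$ in $L_2$. Fix $S$ large and apply Lemma~\ref{lemH} with $W=0$ and $V=(U+\Lambda_\tau)\ind_D$. The first two eigenvalues and the ground states converge. By Fatou's lemma, $\Omega:=D\setminus F_n$ satisfies, for large $n$,
\[
 \la_1\le\Lambda_\tau+1,\qquad\la_2>\la_1+\kappa^2,\qquad\norm{\Phi_1}_1\ge\tfrac c2\,\ee^{(h/2-k)R}\norm{\Phi_1}_2 ,
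\]
where $\Phi_1$ is the ground state. Since $\la_1$ is simple, $\Phi_1$ lives on a single component, and we replace $\Omega$ by this component. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}(b)]
(1) Choose a constant $k\in(\kappa,h_0/2)$, and then $\tau,\eps>0$ with $\gamma-3\eps>\kappa^2$. Since $\ee^{-kr}\notin L_2(M)$, there is a probability density $q$ with $\int\sqrt q\,\ee^{-kr}=\infty$. Put $\Lambda:=\Lambda_\tau$ and $W:=U+\Lambda\ge0$. By Proposition~\ref{propG}, $H_M+W$ has the simple eigenvalue $\Lambda$, with eigenfunction $\phi\notin L_1(M)$, and no other spectrum below $\Lambda+\gamma$.

We remove the potential one annulus at a time. Let $W_0:=W+\eps\ind_{\{r<1\}}$, and $W_j:=W\ind_{\{r\ge j\}}$ for $j\ge1$. We construct compact sets $A_1,A_2,\dots$ and open sets $\Omega_0=M$, $\Omega_1,\dots$, where $\Omega_{j+1}$ arises from $\Omega_j$ by deleting a compact subset of $\{j-1<r<j+2\}$. The operators $L_j:=H_{\Omega_j}+W_j$ will have the following properties.
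\begin{itemize}
\item[(i)] The spectrum of $L_j$ in $[0,\Lambda+\gamma-\eps]$ is one simple eigenvalue, and it lies in $(\Lambda,\Lambda+2\eps)$. Let $\phi_j\ge0$ be its normalized eigenfunction.
\item[(ii)] $\phi_j>0$ on $\{r=j+2\}$.
\item[(iii)] $\int_{A_i}\phi_j>i$ for $1\le i\le j$.
\item[(iv)] $\norm{(L_j+1)^{-1}-(L_{j-1}+1)^{-1}}\le2^{-j}$ if $j\ge1$.
\end{itemize}
These hold for $j=0$. Suppose that they hold for some $j$.

(2) Choose $c_j>0$ with $c_j\phi<\phi_j$ on the compact set $\{r=j+2\}$. We claim that $c_j\phi\le\phi_j$ on $\{r\ge j+2\}$. On $\{r>j+1\}$ the operators $L_j$ and $H_M+W$ agree, and $w:=(c_j\phi-\phi_j)_+\ind_{\{r>j+2\}}$ lies in both form domains. Let $\la>\Lambda$ be the eigenvalue in (i). Testing the two eigenvalue equations with $w$ gives
\[
 \int\bigl(|\nabla w|^2+(W-\Lambda)w^2\bigr)=-(\la-\Lambda)\int\phi_jw\le0 .
\]
So $w$ is a multiple of $\phi$. It vanishes near $o$, and hence $w=0$.

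In particular $\phi_j\notin L_1$, and we can choose $A_{j+1}$ with $\int_{A_{j+1}}\phi_j>j+1$. Apply Lemma~\ref{lemH} with the open set $\Omega_j$, the potential $W_{j+1}$, and $V=W_j-W_{j+1}$. For large $n$, the set $\Omega_{j+1}:=\Omega_j\setminus F_n$ satisfies (i), (iii) and (iv). By elliptic regularity, the corresponding ground states converge to $\phi_j$ uniformly on $\{r=j+3\}$, where $\phi_j>0$. So (ii) holds as well for large $n$.

(3) Every compact set is affected by only finitely many steps, so $\Omega:=\bigcap_j\Omega_j$ is open. By (iv), $(L_j+1)^{-1}$ converges in norm. For $f\in L_2(M)$, the functions $u_j:=(L_j+1)^{-1}f$ are bounded in $H^1(M)$, and their limit $u$ solves $-\Delta u+u=f$ in $\Omega$. If $\eta\in C_c^\infty(M)$, then $\eta u_j\in H_0^1(\Omega)$ for large $j$. Hence $\eta u\in H_0^1(\Omega)$, and $u\in H_0^1(\Omega)$ by completeness. The limit of the resolvents is therefore $(H_\Omega+1)^{-1}$.

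By (i), $H_\Omega$ has a simple eigenvalue $\la_1\le\Lambda+2\eps$ and no other spectrum below $\Lambda+\gamma-\eps$. Its ground state is the $L_2$-limit of $(\phi_j)$, and by (iii) it is not integrable. Finally, we pass to the component of $\Omega$ that carries the ground state.
\end{proof}

\section{Heat content and heat trace}\label{sec5}

We begin with the constant $\mu$. In terms of the net $(x_j)$, property~A of $M$ means the following: for all $\eps,R>0$ there are $S>0$ and real unit vectors $\xi_j\in\ell_2$ such that $\xi_j(i)=0$ if $\dist(x_i,x_j)>S$, and $\norm{\xi_i-\xi_j}\le\eps$ if $\dist(x_i,x_j)\le R$. It is implied by finite asymptotic dimension. For these facts and the examples in the Introduction see \cite{NY}, together with \cite{CG} for homogeneous spaces.

\begin{lemma}\label{lemmu}
We have $\mu\le h^2/4$. If $M$ has property~A, then $\mu=0$.
\end{lemma}

\begin{proof}
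Let $(u_i)$ be a locally finite family of Lipschitz functions whose supports have uniformly bounded diameter, and suppose $|u|^2:=\sum_iu_i^2>0$. The functions $\chi_i:=u_i/|u|$ satisfy $\sum_i|\nabla\chi_i|^2\le|u|^{-2}\sum_i|\nabla u_i|^2$. It thus suffices to estimate this quotient for suitable $u_i$.

Let $\kappa>h/2$ and $\max\{h,\kappa\}<a<2\kappa$. With $r_i:=\dist(\cdot,x_i)$, put
\[
 u_i:=v_i^{1/2}(\ee^{-\kappa r_i}-\ee^{-\kappa S})_+,\qquad m:=\sum_iv_i\ee^{-2\kappa r_i}.
\]
Then $\sum_i|\nabla u_i|^2\le\kappa^2m$ and $m\ge cv$. Using $(A-B)_+^2\ge A^2-2A\min\{A,B\}$ and (F1), we get
\[
 |u|^2\ge m-2\ee^{-(2\kappa-a)S}\sum_iv_i\ee^{-ar_i}\ge\bigl(1-C\ee^{-(2\kappa-a)S}\bigr)m .
\]
Letting $S\to\infty$ shows $\mu\le\kappa^2$.

Now assume property~A, and take the vectors $\xi_j$ for $R=6$. Let $(\eta_j)$ be a uniformly Lipschitz partition of unity subordinate to the balls $B(x_j,3)$, and put $u_i:=\sum_j\eta_j\xi_j(i)$. All $\xi_j$ that contribute at a given point are within $\eps$ of each other, and $\sum_j\nabla\eta_j=0$. Hence $|u|\ge1-\eps$ and $\sum_i|\nabla u_i|^2\le C\eps^2$.
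\end{proof}

The next lemma is the source of the constant $1/12$.

\begin{lemma}\label{lemD}
Let $t>0$. Let $\Theta\colon M\to\R$ be bounded below and Lipschitz with constant $a$, and assume that $t\int|\nabla u|^2\ge\int\Theta u^2$ for all real $u\in C_c^\infty(\Omega)$. Then
\[
 Q_\Omega(t)\le\ee^{a^2t/12}\int_\Omega\ee^{-\Theta}.
\]
\end{lemma}

\begin{proof}
Let $E\subseteq\Omega$ have finite volume. It suffices to prove
\[
 \norm{\ee^{-tH_\Omega/2}\ind_E}_2^2\le\ee^{a^2t/12}\int_E\ee^{-\Theta}
\]
and to let $E$ increase to $\Omega$. By truncating $\Theta$ from above and using dominated convergence, we may assume that $\Theta$ is bounded. For $0<s\le t/2$ put
\[
 u:=\ee^{-sH_\Omega}\ind_E,\qquad b(s):=\tfrac12-\tfrac st,\qquad w:=\ee^{-b(s)\Theta}u\in H_0^1(\Omega).
\]
Then
\begin{align*}
 \frac12\frac{\mathrm d}{\mathrm ds}\norm w_2^2&=\frac1t\int\Theta w^2-\int\nabla u\cdot\nabla(\ee^{-2b\Theta}u)\\
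 &=\frac1t\int\Theta w^2-\int|\nabla w|^2+b^2\int|\nabla\Theta|^2w^2\le a^2b^2\norm w_2^2 .
\end{align*}
The claim follows, since $b(0)=1/2$, $b(t/2)=0$ and $2\int_0^{t/2}b^2=t/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
Let $a>h$ and $\mu'>\mu$. Choose an admissible family $(\chi_i)$ with $\sum_i|\nabla\chi_i|^2\le\mu'$ and supports of diameter at most $S$. Each $\spt\chi_i$ lies in one of the balls $B_j:=B(x_j,S+2)$, say for $j=j(i)$. Let $E_j:=\inf\sigma(H_{\Omega\cap B_j})$, with $E_j:=\infty$ if $\Omega\cap B_j$ is empty, and define
\[
 \Theta:=\inf_j\bigl(t(E_j-\mu')+a\dist(\cdot,B_j)\bigr).
\]
This function is bounded below and Lipschitz with constant $a$, and $\Theta\le t(E_{j(i)}-\mu')$ on $\spt\chi_i$. For real $u\in C_c^\infty(\Omega)$, the IMS localization formula gives
\[
 \int|\nabla u|^2\ge\sum_i\int\bigl(|\nabla(\chi_iu)|^2-\mu'\chi_i^2u^2\bigr)\ge\frac1t\sum_i\int\Theta\chi_i^2u^2=\frac1t\int\Theta u^2 .
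\]
By Lemma~\ref{lemD} and (F1),
\[
 Q_\Omega(t)\le\ee^{(a^2/12+\mu')t}\sum_j\ee^{-tE_j}\int\ee^{-a\dist(x,B_j)}\di x\le C\ee^{(a^2/12+\mu')t}\sum_j\ee^{-tE_j}.
\]
Again by (F1), the balls $B_j$ can be divided into finitely many classes, each consisting of pairwise disjoint balls. By domain monotonicity, each class contributes at most $Z_\Omega(t)$ to the last sum.
\end{proof}

For the lower bound we let the decay rate $k$ grow like $(hr/t)^{1/2}$. This is just fast enough for the excited states to contribute little to the heat trace at time $t$.

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
If $h=0$, it is enough to note that $Q_\Omega(t)/Z_\Omega(t)$ has a positive limit as $t\to\infty$ when $\Omega$ is a ball. So let $h>0$.

(1) Fix $a>h$. Then fix $\delta\in(0,1/2)$ so small that $\theta:=(1+\delta)\ee^{K\delta}$ satisfies $\theta^2h<a$. The constants below may depend on $a$ and $\delta$, but not on $t$. For large $t$ let $R:=ht/4$, take $o$ from Lemma~\ref{lemV}, and apply Proposition~\ref{propG} with
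\[
 \tau:=\delta,\qquad k(s):=\Bigl(\frac{a(s+\delta t)}t\Bigr)^{1/2},\qquad
 q:=\frac{\ind_{B(o,R)}}{2|B(o,R)|}+\frac{\ee^{-ar}}{2\int\ee^{-ar}} .
\]
Since $\psi(s)\le\frac23(a/t)^{1/2}(s+\delta t)^{3/2}$, part (b) of the proposition gives
\begin{equation}\label{L1low}
 \norm\phi_1^2\ge c\,\ee^{hR-2\psi(R)}\ge c\exp\Bigl(t\Bigl[\frac{h^2}4-\frac43\sqrt a\,\Bigl(\frac h4+\delta\Bigr)^{3/2}\Bigr]\Bigr).
\end{equation}

(2) We show that, for large $t$,
\begin{equation}\label{hardy}
 \theta^2(H_M+U)\ge ar/t-(8a+3)\delta .
\end{equation}
Put $\ell:=r+\delta t$ and write $k$ for $k(r)$, so that $k^2=a\ell/t$. Proposition~\ref{propG}(b), the second term of $q$, and (F2) yield $\rho\ge\exp(-C\ell^{3/2})$. On the other hand, $p_\tau(x,y)\le C\exp(-\delta^2\ell(x)^2/C)$ if $\dist(x,y)\ge\delta\ell(x)$, because $M$ is non-collapsed. As $\ell\ge\delta t$, it follows for large $t$ that
\begin{equation}\label{far}
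 p_\tau(x,y)\le\ee^{-\ell(x)}\rho(x)\qquad\text{whenever }\dist(x,y)\ge\delta\ell(x).
\end{equation}
For the remaining $y$ we have $\ell(y)\ge(1-\delta)\ell(x)$. Moreover $k\ge(a\delta)^{1/2}$ everywhere. Hence, for large $t$,
\[
 P_\tau(k^{-1}\nu)\le\Bigl((1-\delta)^{-1/2}+\ee^{-\ell}\Bigl(\frac\ell{\delta t}\Bigr)^{1/2}\Bigr)\frac\rho k\le(1+\delta)\frac\rho k .
\]
Where $r\ge\delta\ell$, \eqref{far} with $y=o$ gives $k^2\rho_0\le\delta\rho$ for large $t$. Where $r<\delta\ell$, we have $k^2\le2a\delta$ and $\rho_0\le2\rho$. So $k^2\rho_0\le(4a+1)\delta\rho$ on all of $M$.

Now apply Proposition~\ref{propG}(c) to $g=k^2f^2$ with $f\in C_c^\infty(M;\R)$. Since $|\nabla k^2|\le a/t$, we obtain
\[
 \int k^2f^2\rho\le\Bigl((4a+1)\delta+\frac{\theta a}{2t\sqrt{a\delta}}\Bigr)\int f^2\rho+\theta\int k|f|\,|\nabla f|\,\rho .
\]
The last term is at most $\frac12\int k^2f^2\rho+\frac{\theta^2}2\int|\nabla f|^2\rho$. Together with \eqref{gsr}, this proves \eqref{hardy}.

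(3) Fix $a'\in(h,a/\theta^2)$, and let $D:=B(o,S)$. We add $(t-1)/\theta^2$ times \eqref{hardy} to the inequality $H_M+U\ge H_M-\Lambda_\tau$ and restrict the forms to $D$. For large $t$ this gives
\[
 t(H_D+U)\ge H_D+a'r-\Lambda_\tau-(8a+3)\delta t .
\]
We use the min-max principle and the Golden--Thompson inequality $\tr\ee^{-A-B}\le\tr(\ee^{-A}\ee^{-B})$ \cite{Sim}. With (F1) and (F2) they yield
\begin{equation}\label{Zup}
 \tr\ee^{-t(H_D+U)}\le\ee^{\Lambda_\tau+(8a+3)\delta t}\int p_1(x,x)\ee^{-a'r(x)}\di x\le C\ee^{(8a+3)\delta t},
\end{equation}
uniformly in $S$.

For compact $E\subseteq M$, the spectral theorem gives $\langle\ind_E,\ee^{-t(H_M+U)}\ind_E\rangle\ge(\int_E\phi)^2$. The positivity preserving operators $\ee^{-t(H_D+U)}$ converge strongly to $\ee^{-t(H_M+U)}$ as $S\to\infty$. Therefore
\begin{equation}\label{Qlow}
 \liminf_{S\to\infty}\,\langle\ind_D,\ee^{-t(H_D+U)}\ind_D\rangle\ge\norm\phi_1^2 .
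\end{equation}

(4) For fixed $S$, apply Lemma~\ref{lemH} with $W=0$ and $V=(U+\Lambda_\tau)\ind_D$, and put $\Omega_n:=D\setminus F_n$. Then $\ee^{-tH_{\Omega_n}}\to\ee^{-t\Lambda_\tau}\ee^{-t(H_D+U)}$ in norm, so the heat contents converge. The traces converge too, because the eigenvalues converge and are bounded below by those of $H_D$. The factor $\ee^{-t\Lambda_\tau}$ cancels in the quotient. From \eqref{L1low}, \eqref{Zup} and \eqref{Qlow} we conclude that
\[
 \liminf_{t\to\infty}\frac{\log\RR(t)}t\ge\frac{h^2}4-\frac43\sqrt a\,\Bigl(\frac h4+\delta\Bigr)^{3/2}-(8a+3)\delta .
\]
As $\delta\to0$ and then $a\to h$, the right hand side tends to $h^2/4-h^2/6=h^2/12$.
\end{proof}

We end with a consequence that holds at every rate of growth. For $0<s<t$, the semigroup property and domain monotonicity give $Z_\Omega(t)\le Q_\Omega(t-s)\sup p_s$. Combining this with (F2) and Theorem~\ref{thmB}(a), we obtain the following extension of the finiteness statement in \cite[Theorem~5.1]{BHV}.

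\begin{corollary}
For every open $\Omega\subseteq M$ and $t>0$, $Z_\Omega(t)<\infty$ implies $Q_\Omega(t)<\infty$. If $M$ is non-collapsed, then
\[
 \inf\{t>0;\ Q_\Omega(t)<\infty\}=\inf\{t>0;\ Z_\Omega(t)<\infty\}.
\]
\end{corollary}

\begin{thebibliography}{99}
\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}. Springer, Cham, 2014.
\bibitem{BHV} M.~van den Berg, R.~Hempel, and J.~Voigt, $L_1$-estimates for eigenfunctions of the Dirichlet Laplacian. \emph{J. Spectr. Theory} 5 (2015); arXiv:1308.4788.
\bibitem{Br} R.~Brooks, A relation between growth and the spectrum of the Laplacian. \emph{Math. Z.} 178 (1981), 501--508.
\bibitem{CG} G.~Carlsson and B.~Goldfarb, On homological coherence of discrete groups. \emph{J. Algebra} 276 (2004), 502--514.
\bibitem{CL} N.~Charalambous and Z.~Lu, $L^p$-spectral theory for the Laplacian on forms. arXiv:2401.02136.
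\bibitem{CF} I.~Chavel and E.~A.~Feldman, The Lenz shift and Wiener sausage in Riemannian manifolds. \emph{Compositio Math.} 60 (1986), 3--25.
\bibitem{CGT} J.~Cheeger, M.~Gromov, and M.~Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17 (1982), 15--53.
\bibitem{CM} D.~Cioranescu and F.~Murat, A strange term coming from nowhere. In: \emph{Topics in the mathematical modelling of composite materials}, Birkh\"auser, Boston, 1997, 45--93.
\bibitem{DM} G.~Dal Maso and U.~Mosco, Wiener's criterion and $\Gamma$-convergence. \emph{Appl. Math. Optim.} 15 (1987), 15--63.
\bibitem{Da} E.~B.~Davies, \emph{Heat kernels and spectral theory}. Cambridge University Press, 1989.
\bibitem{DST} E.~B.~Davies, B.~Simon, and M.~Taylor, $L^p$ spectral theory of Kleinian groups. \emph{J. Funct. Anal.} 78 (1988), 116--136.
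\bibitem{DS} P.~Diaconis and D.~Stroock, Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.} 1 (1991), 36--61.
\bibitem{KP} A.~Khrabustovskyi and O.~Post, Operator estimates for the crushed ice problem. \emph{Asymptot. Anal.} 110 (2018), 137--161.
\bibitem{LY} P.~Li and S.-T.~Yau, On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156 (1986), 153--201.
\bibitem{NY} P.~W.~Nowak and G.~Yu, \emph{Large scale geometry}. European Mathematical Society, Z\"urich, 2012.
\bibitem{Sik} A.~Sikora, Riesz transform, Gaussian bounds and the method of wave equation. \emph{Math. Z.} 247 (2004), 643--662.
\bibitem{Sim} B.~Simon, \emph{Trace ideals and their applications}. 2nd ed., American Mathematical Society, Providence, 2005.
\bibitem{St} K.-T.~Sturm, On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds. \emph{J. Funct. Anal.} 118 (1993), 442--453.
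\bibitem{Ta} M.~E.~Taylor, $L^p$-estimates on functions of the Laplace operator. \emph{Duke Math. J.} 58 (1989), 773--793.
\bibitem{Vo} H.~Vogt, $L_1$-estimates for eigenfunctions and heat kernel estimates for semigroups dominated by the free heat semigroup. \emph{J. Evol. Equ.} 15 (2015); arXiv:1410.1816.
\end{thebibliography}
\end{document}
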